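\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\erf}{erf}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\hg}{\hat\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Cutoff in the quantum cohomology of the Grassmannian]{Cutoff, limit profile and sharp character bounds in the quantum cohomology of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

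\begin{document}

\begin{abstract}
Each Schubert class of the Grassmannian defines, by quantum multiplication, a Markov kernel on the configurations of $k$ particles on a discrete circle with $n$ sites. The elementary classes give non-intersecting random walks, for which Ben-Hamou and Tarrago proved a cutoff. We treat all Schubert classes, assuming only that $k/n$ stays away from $0$ and $1$. Up to periodicity, every such chain which is not a rotation either mixes in a bounded number of steps or has a cutoff, with an explicit Gaussian profile. We also determine the distance to equilibrium for mixtures of these kernels. The main ingredient is a bound with the optimal exponent on all eigenvalues, that is, on the characters of the Verlinde algebra of $U(k)$. As an application, we obtain asymptotics for numbers of rational curves in large Grassmannians.
\end{abstract}
\maketitle

\section{Introduction}

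The quantum cohomology ring of the Grassmannian has nonnegative structure constants in the Schubert basis. It therefore provides a family of commuting Markov kernels, which are discrete analogues of the conjugacy class walks on the unitary group \cite{GLT}. Ben-Hamou and Tarrago \cite{BT} proved a cutoff for sub-Gaussian mixtures of the $2k+1$ kernels which move each particle by at most one site, and pointed out that these are a small part of the whole family, which has $\binom nk$ members. In this paper we solve the mixing problem for the whole family. Most of its kernels have no simple dynamical description, and their eigenvalues are ratios of large oscillating determinants. We show that one eigenvalue nevertheless controls all the others, and that it determines the mixing time, the window and the profile.

\subsection{Notations and statement of the results}

Let $B_{k,n}$ be the set of $k$-subsets of $\Z/n\Z$, written as sequences $n>I(1)>\dots>I(k)\ge0$. Set $I_0=(k-1,\dots,1,0)$ and $\square=I_0+(1,0,\dots,0)$. The rotations of $I_0$ are called \emph{arcs}. With $\omega^x=e^{2i\pi x/n}$, put
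\[
\xi(I)=\big(\omega^{I(a)-\frac{k-1}2}\big)_{1\le a\le k},\qquad
S_J(I)=\frac{\det\big(\xi(I)_a^{J(b)}\big)}{\det\big(\xi(I)_a^{k-b}\big)},\qquad d(J)=S_J(I_0)>0 .
\]
Thus $S_J(I)$ is the Schur polynomial of the partition $J-I_0$, evaluated at $\xi(I)$. We abbreviate $d_1=d(\square)=\sin(\pi k/n)/\sin(\pi/n)$. As functions on $B_{k,n}$,
\begin{equation}\label{eq:product}
S_IS_J=\sum_{K\in B_{k,n}}\cN_{IJ}^K\,S_K ,
\end{equation}
where the $\cN^K_{IJ}$ are nonnegative integers, namely the three-point Gromov--Witten invariants of the Grassmannian of $k$-planes in $\mathbb C^n$ \cite{Ber,Rie}. Evaluating \eqref{eq:product} at $I_0$ shows that
\[
Q_I(J,K)=\frac{\cN_{IJ}^K\,d(K)}{d(I)\,d(J)}
\]
is a Markov kernel. When $I-I_0$ is a column of $\ell$ boxes, this is the kernel $Q^{(\ell)}$ of \cite{BT}. All the $Q_I$ preserve the discrete Circular Unitary Ensemble
\[
\mu(K)=n^{-k}\prod_{a<b}|\xi(K)_a-\xi(K)_b|^2 .
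\]
The \emph{charge} of $K$ is $q(K)=\sum_aK(a)-\binom k2\in\Z/n\Z$. A step of $Q_I$ adds $q(I)$ to the charge, in the same way as a conjugacy class walk on the symmetric group has a deterministic parity. Writing $\mu_q$ for $\mu$ conditioned on having charge $q$, the relevant distance is therefore
\[
\cD_I(t)=\max_{K\in B_{k,n}}d_{TV}\big(Q_I^t(K,\cdot),\ \mu_{q(K)+tq(I)}\big).
\]
We let $t_\epsilon$ be the first time at which it is at most $\epsilon\in(0,1)$. The spectral parameters of $Q_I$ are
\[
\tau(I)=\frac{S_\square(I)}{d_1}=\frac1{d_1}\sum_{a=1}^k\xi(I)_a,\qquad \gamma(I)=-\log|\tau(I)|\in[0,\infty].
\]
We will see that $\gamma(I)=0$ only if $I$ is an arc, in which case $Q_I$ is a rotation. The following is our only standing assumption.

\begin{Ass}[Number of particles]\label{ass}
For a fixed $\eta\in(0,1/2)$, we have $\eta n\le k\le(1-\eta)n$.
\end{Ass}

All limits are taken as $n\to\infty$ and are uniform in $k$.

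\begin{theorem}\label{thm:main}
There exists $t_0=t_0(\eta)$ such that
\[
\sup_{I\in B_{k,n}}\ \sup_{t\ge t_0}\ \Big|\cD_I(t)-\erf\Big(\frac{d_1}2\,e^{-t\gamma(I)}\Big)\Big|\longrightarrow0 ,
\]
where $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du$.
\end{theorem}

Hence $t_\epsilon$ is bounded when $\gamma(I)$ is at least of order $\log n$. When $0<\gamma(I)=o(\log n)$, there is a cutoff, and
\[
t_\epsilon=\frac{\log n+O(1)}{\gamma(I)}+O(1).
\]

Next, let $\varpi$ be a probability measure on $B_{k,n}$, and set $P=\sum_I\varpi(I)Q_I$ and $\cD(t)=\max_Kd_{TV}(P^t(K,\cdot),\mu)$. Let $I_1,I_2,\dots$ be independent with law $\varpi$, and put
\[
q_t=\sum_{j\le t}q(I_j),\qquad M_t=d_1\prod_{j\le t}\tau(I_j).
\]
Let $U$ be uniform on $\Z/n\Z$ and let $Z$ be a standard complex Gaussian variable, these being independent of each other and of the $I_j$. The mixing problem for $P$ reduces to one about an explicit variable in $\Z/n\Z\times\mathbb C$.

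\begin{theorem}\label{thm:mixture}
There exists $c_0=c_0(\eta)>0$ such that, uniformly in $t\ge0$ and in the measures $\varpi$ supported on $\{\gamma\le c_0\log n\}$,
\[
\cD(t)=d_{TV}\big((q_t,M_t+Z),\,(U,Z)\big)+o(1).
\]
\end{theorem}

\begin{corollary}\label{cor:mixture}
Suppose that $\gamma=o(\log n)$ uniformly on the support of $\varpi$, and that $\E\gamma(I_1)>0$. Set $t_*=\log n/\E\gamma(I_1)$ and fix $\delta\in(0,1)$. Then $\cD(t)\to1$ for $t\le(1-\delta)t_*$, and $\cD(t)=d_{TV}(q_t,U)+o(1)$ for $t\ge(1+\delta)t_*$.
\end{corollary}

So $P$ has a cutoff at $t_*$ as soon as the walk $q_t$ on $\Z/n\Z$ has mixed by that time. No concentration hypothesis on $\varpi$ is needed.

These results rest on a bound for the eigenvalues of $Q_I$, which are the numbers
\[
\lambda(I,J)=S_J(I)/d(J),\qquad J\in B_{k,n}.
\]
Let $\|J\|$ be the least number of unit moves needed to obtain $J$ from an arc; the formal definition is in Section~\ref{sec:rational}.

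\begin{theorem}\label{thm:char}
There exist $C,c_0>0$, depending only on $\eta$, such that the following holds for $n$ large enough.
\begin{enumerate}
\item If $\gamma(I)>0$ and $J$ is not an arc, then
\[
|\lambda(I,J)|^{T}\le\frac{e^{-\|J\|}}{d(J)},\qquad\text{where}\quad T=C+\frac{\log\big(n/\sqrt{\|J\|}\big)+C}{\gamma(I)} .
\]
\item If $\gamma(I)\le c_0\log n$ and $a$ is defined by $|S_\square(I)|=d(\square)^a$, then
\[
|S_J(I)|\le d(J)^a\qquad\text{for all }J\in B_{k,n}.
\]
\end{enumerate}
\end{theorem}

The exponent in (2) has no error term, and it is attained at $J=\square$.

\subsection{Related work}

The non-intersecting walks on the circle go back to K\"onig, O'Connell and Roch \cite{KOR}. Guilhot, Lecouvey and Tarrago \cite{GLT} introduced the full family $(Q_I)$, and proved Berry--Esseen and local limit theorems for fixed $k$. The closest work to ours is \cite{BT}. It obtains the cutoff and a window of order $1/\gamma$ for mixtures of column kernels, under Assumption~\ref{ass} and three further assumptions on $\varpi$, and does not identify the profile. Its estimates come from a one-dimensional contour integral for the elementary symmetric functions, a tool which is specific to those classes.

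The ring \eqref{eq:product} is also the Verlinde algebra of $U(k)$ \cite{Wit}, so $Q_I$ is a tensor product chain in the spirit of \cite{BDLT}. The inequality $|S_J(I)|\le d(J)$ is due to Rietsch \cite{Rie}, and Theorem~\ref{thm:char} is a quantitative form of it.

On compact Lie groups, cutoff was proved for random rotations by Rosenthal \cite{Ros} and for Brownian motion by M\'eliot \cite{Mel}. Recently, Avni, Glazer, Keevash and Lifshitz \cite{AGKL} obtained character bounds with asymptotically optimal exponent for the compact classical groups, and deduced cutoff for conjugacy class walks. For symmetric groups, see \cite{OTT}. The bounds of \cite{AGKL} do not imply ours. Indeed, $\lambda(I,J)$ is a quotient of two normalized characters of $U(k)$, and it can be very close to $1$ while both are exponentially small. Moreover, there is no underlying group here to which their curvature and flattening arguments would apply.

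We borrow one idea from Larsen and Tiep \cite{LT} and from \cite{AGKL}: an eigenvalue can be bounded by raising it to a power and using the concentration of the walk at the corresponding time. We derive the concentration from a zero-free region for Schur functions, and we apply the idea in both variables of $\lambda(I,J)$. Zero-free regions are also central to Novak's study of the Harish-Chandra--Itzykson--Zuber integral \cite{Nov}. Ours comes from Rutishauser's quotient-difference scheme \cite{Rut} and Cauchy's method of majorants. The extraction of a profile from a truncated Fourier series follows Teyssier \cite{Tey}.

We do not treat densities $k/n$ tending to $0$ or $1$, nor the other root systems.

\subsection{Structure of the paper and specific notations}

Section~\ref{sec:gap} describes the spectrum and relates $\gamma(I)$ to the shape of $I$. Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:upper} states the eigenvalue estimates and deduces the mixing results from them. The estimates are proved in Section~\ref{sec:small} for $J$ close to an arc, and in Section~\ref{sec:large} for arbitrary $J$.

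The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $\eta$ and may change from line to line. We always assume $n$ large enough. Note that $cn\le d_1\le k$. We write $\hg=\min(\gamma,1)$, $p_m(K)=\sum_a\xi(K)_a^m$ and $p(K)=(p_m(K))_{m\ge1}$, so that $p_1=S_\square$.

\subsection{Application to simple models}

In the first two examples, $k/n\to\theta\in(0,1)$.

\subsubsection{Mesoscopic steps}
Let $I-I_0$ be a partition with $N\ge1$ boxes and $o(n)$ rows and columns. Each box changes $p_1$ by $\frac{2i\pi}ne^{i\pi\theta}(1+o(1))$, so $\gamma(I)\sim2\pi^2N/n^2$. Whatever the shape of the partition, Theorem~\ref{thm:main} gives
\[
t_\epsilon\sim\frac{n^2\log n}{2\pi^2N},\qquad
\cD_I\Big(\Big\lfloor\frac{\log n+s}{\gamma(I)}\Big\rfloor\Big)\longrightarrow\erf\Big(\frac{\sin\pi\theta}{2\pi}\,e^{-s}\Big).
\]

\subsubsection{Macroscopic steps}
Let $I-I_0$ be a rectangle with $\lfloor an\rfloor$ rows and $\lfloor bn\rfloor$ columns, where $0<a<\theta$ and $0<b<1-\theta$. Then
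\[
e^{-\gamma(I)}\longrightarrow\frac{|\sin\pi(\theta-a)+e^{i\pi(\theta+2b)}\sin\pi a|}{\sin\pi\theta}<1 .
\]
If this limit is nonzero, the cutoff occurs after a number of steps of order $\log n$, within a bounded window.

\subsubsection{Rational curves in large Grassmannians}
Let $\cN^K_{I_1\dots I_t}$ be the coefficient of $S_K$ in $S_{I_1}\cdots S_{I_t}$. It counts maps from $\mathbb P^1$ to the Grassmannian which send $t+1$ fixed points into given Schubert varieties in general position \cite{Ber}. It vanishes unless $q(K)=\sum_jq(I_j)$. Asymptotics for fixed $k$ were found in \cite{GLT}. In our regime the answer is the following.

\begin{corollary}\label{cor:GW}
Fix $A\ge1$ and set $M=d_1\prod_j\tau(I_j)$. Uniformly over all $I_1,\dots,I_t$ with $\gamma(I_j)\le c_0\log n$ and $d_1|M|\le A$, and all $K$ with $q(K)=\sum_jq(I_j)$,
\[
\cN^K_{I_1\dots I_t}=(1+o(1))\;n\,\mu(I_0)\,d(K)\prod_{j=1}^td(I_j)\cdot\exp\big(2\Re(\overline M\,p_1(K))\big).
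\]
\end{corollary}

\section{Spectral gap}\label{sec:gap}

\subsection{Eigenvalues}

The determinant $D(I,J)=\det\big(\omega^{(I(a)-\frac{k-1}2)(J(b)-\frac{k-1}2)}\big)$ is symmetric in $(I,J)$. Hence so is
\[
\lambda(I,J)=\frac{D(I,J)D(I_0,I_0)}{D(I,I_0)D(I_0,J)} .
\]
Up to phases, the matrix $(\mu(K)^{1/2}S_J(K))_{J,K}$ is the $k$-th exterior power of the unitary Fourier matrix. So $(S_J)$ is an orthonormal basis of $L^2(\mu)$, and $|S_J(K)|\le\mu(K)^{-1/2}$. Since $\mu(J)=d(J)^2\mu(I_0)$, we get
\begin{equation}\label{eq:unitary}
|\lambda(K,J)|^2\le\frac{\mu(I_0)}{\mu(K)\mu(J)} .
\end{equation}
The symmetry of $\lambda$ and \eqref{eq:product} give $Q_IS_J=\lambda(I,J)S_J$. Consequently the $Q_I$ commute and preserve $\mu$. Also $|\lambda(I,J)|\le1$, and so $d(J)\ge\|S_J\|_{L^2(\mu)}=1$.

The $\xi(K)_a$ are roots of $x^n=(-1)^{k-1}$, and a cyclic permutation of $k$ columns has sign $(-1)^{k-1}$. Hence, in the definition of $S_J$, the sequence $J$ may be replaced by any decreasing sequence of integer representatives whose range is less than $n$. In particular, rotations act by
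\begin{equation}\label{eq:rot}
S_{J+v}(K)=\omega^{vq(K)}S_J(K).
\end{equation}
Taking $J=I_0$ shows that $Q_I$ adds $q(I)$ to the charge, and that each charge has $\mu$-probability $1/n$. Finally, $Q_I(I_0,\cdot)=\delta_I$. By commutativity, starting from $K$ amounts to starting from $I_0$ and applying $Q_K$ at the end. Hence $I_0$ is a worst starting point, both for $\cD_I$ and for $\cD$.

Given deterministic steps $I_1,\dots,I_t$, let $X_t$ have law $\nu=\delta_{I_0}Q_{I_1}\cdots Q_{I_t}$. We put
\begin{equation}\label{eq:hatnu}
\hat\nu(J)=\E S_J(X_t)=d(J)\prod_j\lambda(I_j,J),\qquad M=d_1\prod_j\tau(I_j),\qquad\Gamma=\sum_j\gamma(I_j),
\end{equation}
and we write $q=\sum_jq(I_j)$ for the charge of $X_t$.

\subsection{Rational Schur functions}\label{sec:rational}

For a complex sequence $z=(z_i)_{i\ge1}$, let $s_{\alpha/\zeta}(z)$ and $h_l(z)$ be the skew Schur function and the complete symmetric function with the $i$-th power sum specialized to $z_i$. Let $H_\alpha$ be the product of the hook lengths of $\alpha$. We use the standard theory of \cite[Chapter~I]{Mac} freely. In particular,
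\[
s_\alpha(y,0,0,\dots)=\frac{y^{|\alpha|}}{H_\alpha},\qquad\sum_{|\alpha|=N}H_\alpha^{-2}=\frac1{N!},\qquad H_\alpha\ge\sqrt{|\alpha|!}\,.
\]
There are at most $2^N$ partitions of size at most $N$. The Littlewood--Richardson coefficients satisfy $c^\kappa_{\zeta\alpha}\le2^{|\kappa|}$, as one sees by comparing dimensions in Frobenius reciprocity.

We need the following facts from Koike \cite{Koi}. With $\zeta^t$ the transposed partition, define
\begin{equation}\label{eq:koike}
s_{\alpha,\beta}(z,w)=\sum_\zeta(-1)^{|\zeta|}s_{\alpha/\zeta}(z)\,s_{\beta/\zeta^t}(w).
\end{equation}
This relation is inverted by
\begin{equation}\label{eq:inverse}
s_\kappa(z)s_\sigma(w)=\sum_{\zeta,\alpha,\beta}c^\kappa_{\zeta\alpha}c^\sigma_{\zeta\beta}\,s_{\alpha,\beta}(z,w).
\end{equation}
If $\alpha$ and $\beta$ have at most $r$ rows, then
\begin{equation}\label{eq:det}
s_{\alpha,\beta}(z,w)=\det\begin{pmatrix}\big(h_{\beta_i+r-i-j}(w)\big)_{i=r,\dots,1}\\[3pt] \big(h_{\alpha_i+r-i-(2r-1-j)}(z)\big)_{i=1,\dots,r}\end{pmatrix}_{0\le j<2r}.
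\end{equation}
Lastly, suppose that $\alpha$ and $\beta$ together have at most $k$ rows. At the power sums of $x\in(\mathbb C^*)^k$ and of $x^{-1}$, the function $s_{\alpha,\beta}$ is then the character of $GL_k$ with highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$.

Call such a pair \emph{admissible} if moreover $\alpha_1+\beta_1\le n-k$. Let $J(\alpha,\beta)$ be the sum of $I_0$ and the above weight, reduced modulo $n$. By the remark preceding \eqref{eq:rot},
\[
S_{J(\alpha,\beta)}(K)=s_{\alpha,\beta}\big(p(K),\overline{p(K)}\big),
\]
which we abbreviate to $s_{\alpha,\beta}(K)$. We define $\|J\|$ as the minimum of $|\alpha|+|\beta|$ over the admissible pairs for which $J(\alpha,\beta)$ is a rotation of $J$. Let $\cJ$ be a set of representatives of the rotation orbits, each of the form $J(\alpha,\beta)$ with $|\alpha|+|\beta|=\|J\|$. It has at most $(N+1)2^N$ elements with $\|J\|=N$.

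\begin{lemma}\label{lem:orbits}
The configurations $J(\alpha,\beta)+v$, for $|\alpha|+|\beta|\le n^{1/4}$ and $v\in\Z/n\Z$, are pairwise distinct.
\end{lemma}
\begin{proof}
We have $p_1(J(\alpha,\beta))=d_1+O(n^{-3/4})$, whose argument is $o(1/n)$. Rotating by $v$ multiplies $p_1$ by $\omega^v$, so $v$ is determined by the configuration. The pair is then determined too, because all positions before reduction lie in $[-n^{1/4},k+n^{1/4}]$, an interval of length less than $n$.
\end{proof}

\subsection{The gap and the shape of a configuration}

\begin{lemma}\label{lem:geometry}
For every $I$, we have $\|I\|\le Cn^2\hg(I)$. If $I$ is rotated so that $|\arg p_1(I)|\le\pi/n$, then
\[
|p_m(I)-p_m(I_0)|\le Cmn\,\hg(I)\qquad\text{for all }m\ge1 .
\]
\end{lemma}
\begin{proof}
Rotate $I$ as in the statement; if $p_1(I)=0$, any rotation will do. Label the sites by the argument $\varphi\in(-\pi,\pi]$ of the corresponding coordinate of $\xi$. Then $I_0$ consists of the sites with $|\varphi|<\varphi_0:=\pi k/n$. Put
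\[
E=\sum_{\varphi\in I\triangle I_0}\big||\varphi|-\varphi_0\big|,\qquad\iota=\#\{\varphi\in I:\varphi\ge0\}-\#\{\varphi\in I_0:\varphi\ge0\}.
\]
Since $I\setminus I_0$ and $I_0\setminus I$ have the same cardinality, Assumption~\ref{ass} gives
\begin{equation}\label{eq:real}
d_1-\Re p_1(I)=\sum_{\varphi\in I\triangle I_0}|\cos\varphi-\cos\varphi_0|\ge cE .
\end{equation}
Moving each $\varphi\in I\triangle I_0$ to $\pm\varphi_0$, according to its sign, gives
\[
|p_m(I)-p_m(I_0)-2i\iota\sin m\varphi_0|\le mE .
\]
Now $|\Im p_1(I)|\le d_1\sin(\pi/n)=\sin\varphi_0$, so the case $m=1$ yields $(2|\iota|-1)\sin\varphi_0\le E$. As $\iota$ is an integer, $|\iota|\le CE$. Therefore $|p_m(I)-p_m(I_0)|\le CmE$. In particular
\[
|p_1(I)|-\Re p_1(I)\le\frac\pi n|\Im p_1(I)|\le\frac{CE}n .
\]
Together with \eqref{eq:real}, this shows that $cE\le d_1-|p_1(I)|\le n\hg(I)$, which proves the second assertion.

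The increasing matching of $I_0$ with $I$ in $(-\pi,\pi]$ defines an admissible pair with $J(\alpha,\beta)=I$. Its cost in unit moves is $|\alpha|+|\beta|$, and it is minimal among all matchings. Matching $I_0\setminus I$ with $I\setminus I_0$ through the points $\pm\varphi_0$ costs at most $\frac n{2\pi}(E+2\varphi_0|\iota|)\le CnE$. The first assertion follows.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Suppose that $|p_1(I_j)|\ge1$ for all $j$. Then $\E p_1(X_t)=M$ and $\E|p_1(X_t)-M|^2\le1$. Under each $\mu_q$, the variable $p_1$ is centered with variance $1$, and its mixed moments of order at most $n^{1/4}$ are those of $Z$. Consequently, $d_{TV}(\nu,\mu_q)\ge1-8/|M|^2$.
\end{proposition}
\begin{proof}
The mean is given by \eqref{eq:hatnu}. Since $s_{(1),(1)}=|p_1|^2-1$,
\[
\E|p_1(X_t)|^2=1+(d_1^2-1)\prod_j\frac{|p_1(I_j)|^2-1}{d_1^2-1}\le1+|M|^2 .
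\]
Next, the skew Cauchy identity gives $\sum_\alpha y^{|\alpha|}s_{\alpha/\zeta}(z)/H_\alpha=e^{yz_1}y^{|\zeta|}/H_\zeta$. With \eqref{eq:koike}, we obtain the identity of formal power series
\begin{equation}\label{eq:generating}
\sum_{\alpha,\beta}\frac{x^{|\alpha|}y^{|\beta|}}{H_\alpha H_\beta}\,s_{\alpha,\beta}(z,w)=\exp(xz_1+yw_1-xy).
\end{equation}
By \eqref{eq:rot}, $\E_{\mu_q}S_J=\sum_v\omega^{-vq}\E_\mu S_{J+v}$, which vanishes unless $J$ is an arc. By Lemma~\ref{lem:orbits} and \eqref{eq:generating}, the series $\E_{\mu_q}\exp(xp_1+y\overline{p_1})$ and $e^{xy}$ therefore agree up to total degree $n^{1/4}$. This is the claim on moments. The last assertion is Chebyshev's inequality, applied to the event $\{|p_1|\le|M|/2\}$.
\end{proof}

\section{Upper bound and limit profile}\label{sec:upper}

\subsection{Bounds on $\lambda(I,J)$}

Say that $(\alpha,\beta)$ \emph{fits in $r$} if both partitions have at most $r$ rows and at most $r$ columns. The next proposition is proved in Section~\ref{sec:small}, and Theorem~\ref{thm:char}(1) is proved in Section~\ref{sec:large}.

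\begin{proposition}\label{prop:small}
Let $(\alpha,\beta)$ fit in $r$, with $1\le r\le cn$. Put $N=|\alpha|+|\beta|$ and $J=J(\alpha,\beta)$. Let $I\in B_{k,n}$, with parameters $\tau$ and $\gamma$.
\begin{enumerate}
\item We have $d(J)=\dfrac{d_1^N}{H_\alpha H_\beta}\,e^{O(Nr/n)}$.
\item If $re^{2\gamma}\le cn$, then $\lambda(I,J)=\tau^{|\alpha|}\,\overline\tau^{\,|\beta|}\exp\big(O(N\hg\,e^{2\gamma}r/n)\big)$.
\item In all cases, $|\lambda(I,J)|\le\big(C\max(e^{-\gamma},\sqrt{r/n})\big)^N$.
\end{enumerate}
\end{proposition}

We now fix $c_0\le1/8$ such that $Cc_0\le1/100$, where $C$ is the constant of Theorem~\ref{thm:char}(1). If $\gamma(I)\le c_0\log n$ and $\|J\|>n^{1/4}$, then $\gamma(I)T\le0.9\log n$, so that
\begin{equation}\label{eq:far}
|\lambda(I,J)|\le\big(e^{\|J\|}d(J)\big)^{-\gamma(I)/(0.9\log n)} .
\end{equation}
If $\gamma(I)\le c_0\log n$ and $1\le N=|\alpha|+|\beta|\le n^{1/4}$, then Proposition~\ref{prop:small} with $r=N$ gives
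\begin{equation}\label{eq:near}
d(J)=\frac{d_1^N}{H_\alpha H_\beta}\,e^{O(n^{-1/2})},\qquad
\lambda(I,J)=\tau^{|\alpha|}\,\overline\tau^{\,|\beta|}\,e^{O(\gamma n^{-1/4})} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}(2)]
We must show that $-\log|\lambda(I,J)|\ge\gamma\log d(J)/\log d_1$, and we may assume $J\in\cJ$. For $\|J\|>n^{1/4}$, this follows from \eqref{eq:far}. For $1\le N=\|J\|\le n^{1/4}$, it follows from \eqref{eq:near} as soon as $H_\alpha H_\beta\ge2$, since
\[
\frac{\log d(J)}{\log d_1}\le N-\frac c{\log n}\qquad\text{and}\qquad-\log|\lambda(I,J)|\ge\gamma\big(N-Cn^{-1/4}\big).
\]
There remain the pairs with $|\alpha|,|\beta|\le1$. For $N\le1$ there is equality. For $\alpha=\beta=(1)$, the claim reads $d_1^{2a}-1\le(d_1^2-1)^a$, which holds by subadditivity of $x\mapsto x^a$.
\end{proof}

\subsection{Approximation of the density}

In this subsection the steps $I_j$ are deterministic and satisfy $\gamma(I_j)\le c_0\log n$. All estimates are uniform in $t$ and in the steps.

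\begin{lemma}\label{lem:coeff}
Fix $A\ge1$ and $b\in\{1,2\}$, and suppose that $d_1^{\,b-1}|M|\le A$. Then, with $J=J(\alpha,\beta)$ in the first sum,
\[
\sum_{|\alpha|+|\beta|\le n^{1/4}}d(J)^{b-1}\Big|\hat\nu(J)-\frac{M^{|\alpha|}\overline M^{|\beta|}}{H_\alpha H_\beta}\Big|
+\sum_{J\in\cJ,\ \|J\|>n^{1/4}}d(J)^{b-1}|\hat\nu(J)|\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
The hypothesis is $d_1^{\,b}e^{-\Gamma}\le A$, so $\Gamma\ge0.9\,b\log n$. By \eqref{eq:far}, the terms of the second sum are at most $e^{-\|J\|}$, and that sum tends to $0$. In the first sum, the term with $N=0$ vanishes. By \eqref{eq:near}, a term with $N\ge1$ is at most
\[
\frac{CA^{N-1}}{H_\alpha H_\beta}\cdot d_1^{\,b}e^{-\Gamma}\big(e^{C(1+\Gamma)n^{-1/4}}-1\big).
\]
The first factor is summable over all pairs. The second is $O(An^{-1/4}\log n)$ if $\Gamma\le4\log n$, and at most $n^2e^{-3\Gamma/4}\le1/n$ otherwise.
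\end{proof}

Let $F=d\nu/d\mu_q$, and let $n_J$ be the cardinality of the rotation orbit of $J$. We have $d\nu/d\mu=\sum_J\hat\nu(J)\overline{S_J}$. On configurations of charge $q$, the terms of this sum are constant along orbits, by \eqref{eq:rot}. Hence, for arbitrary steps,
\begin{equation}\label{eq:density}
F=\sum_{J\in\cJ}\frac{n_J}n\,\hat\nu(J)\,\overline{S_J},\qquad\text{and}\qquad\Big\|\frac{n_J}nS_J\Big\|_{L^2(\mu_q)}\le1 .
\end{equation}
The inequality holds because $\E_{\mu_q}|S_J|^2=\sum_v\omega^{-vq}\langle S_{J+v},S_J\rangle_\mu\le n/n_J$.

The density of $M+Z$ with respect to the law of $Z$ is $g_M(x)=\exp(M\overline x+\overline Mx-|M|^2)$. Let $\Pi_D(M;x)$ be its Taylor polynomial of degree $D$ in $(M,\overline M)$. By \eqref{eq:generating},
\begin{equation}\label{eq:Pi}
\Pi_D(M;p_1)=\sum_{|\alpha|+|\beta|\le D}\frac{M^{|\alpha|}\overline M^{|\beta|}}{H_\alpha H_\beta}\,\overline{s_{\alpha,\beta}} .
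\end{equation}
We also set $\epsilon_D=\sum_{|\alpha|+|\beta|>D}A^{|\alpha|+|\beta|}/(H_\alpha H_\beta)$, which tends to $0$ as $D\to\infty$.

\begin{proposition}\label{prop:upper}
There are couplings of $K\sim\mu_q$ with $Z$, depending only on $(k,n,q)$, such that $\E|F(K)-g_M(Z)|\to0$ uniformly over $|M|\le A$, for every fixed $A\ge1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:lower} and the method of moments, we can choose the couplings so that $p_1(K)-Z\to0$ in probability, uniformly in $q$. As all moments are bounded, the convergence holds in every $L^m$. Hence, for fixed $D$, we have $\E|\Pi_D(M;p_1(K))-\Pi_D(M;Z)|\to0$. By Lemmas~\ref{lem:orbits} and~\ref{lem:coeff} with $b=1$, together with \eqref{eq:density} and \eqref{eq:Pi},
\[
\|F-\Pi_D(M;p_1)\|_{L^2(\mu_q)}\le\epsilon_D+o(1).
\]
Finally, by dominated convergence, $\E|\Pi_D(M;Z)-g_M(Z)|\to0$ as $D\to\infty$, uniformly over $|M|\le A$.
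\end{proof}

\subsection{Proof of the mixing results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\gamma(I)\le c_0\log n$. If $|M|\le A$, Proposition~\ref{prop:upper} gives
\[
\cD_I(t)=\tfrac12\E|g_M(Z)-1|+o(1)=\erf(|M|/2)+o(1).
\]
If $|M|>A$, both $\cD_I(t)$ and $\erf(|M|/2)$ are at least $1-8/A^2$, by Proposition~\ref{prop:lower} and the same Chebyshev bound for $M+Z$. It remains to let $A\to\infty$.

If $\gamma(I)>c_0\log n$, then the exponent $T$ of Theorem~\ref{thm:char}(1) is at most a constant $T_0$. For $t\ge t_0:=\max(2T_0,2/c_0)$, we have $|M|\le1/n$, and \eqref{eq:density} gives
\[
2\cD_I(t)\le\sum_{J\in\cJ\setminus\{I_0\}}\frac{e^{-2\|J\|}}{d(J)} .
\]
This tends to $0$ by dominated convergence, since $d(J(\alpha,\beta))\to\infty$ for each fixed nonempty pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
Let $F$ be the density associated with the random steps $I_1,\dots,I_t$, and let $\E'$ denote the expectation over these steps. The two distances to be compared are
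\[
\frac1n\sum_q\E_{\mu_q}\big(1-n\E'[F\,1_{q_t=q}]\big)_+\qquad\text{and}\qquad\frac1n\sum_q\E\big(1-n\E'[g_{M_t}(Z)1_{q_t=q}]\big)_+ .
\]
Restrict $\E'$ to the event $\{|M_t|\le A\}$. This changes the first expression by at most $8/A^2$. Indeed, by Proposition~\ref{prop:lower}, the discarded measure gives mass at most $4/A^2$ to $\{|p_1|\le A/2\}$, and $\mu$ gives mass at most $4/A^2$ to the complement. The same argument applies to the second expression. After the restriction, the two expressions differ by $o(1)$, by Proposition~\ref{prop:upper}. We conclude by letting $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixture}]
We have $t_*\to\infty$. For $t\le2t_*$, the variance of $\Gamma$ is at most $t\,\E\gamma(I_1)\max\gamma=o(\log^2n)$, the maximum being over the support of $\varpi$. As $|M_t|=d_1e^{-\Gamma}$ is nonincreasing in $t$, it tends to $\infty$ in probability for $t\le(1-\delta)t_*$, and to $0$ for $t\ge(1+\delta)t_*$. Now apply Theorem~\ref{thm:mixture}.
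\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GW}]
Iterating the definition of $Q_I$ gives $\nu(K)=\cN^K_{I_1\dots I_t}d(K)/\prod_jd(I_j)$, while $\mu_q(K)=n\mu(I_0)d(K)^2$. So we only need to estimate $F(K)$. Use \eqref{eq:density}, the bound $|S_J(K)|\le d(J)$, \eqref{eq:near}, and Lemma~\ref{lem:coeff} with $b=2$. We obtain
\[
|F(K)-\Pi_D(M;p_1(K))|\le C\epsilon_D+o(1).
\]
Since $|Mp_1(K)|\le A$ and $M\to0$, letting $D\to\infty$ gives $F(K)=\exp(2\Re(\overline Mp_1(K)))+o(1)$. The exponential is at least $e^{-2A}$, so the error is also a relative one.
\end{proof}

\section{Estimates in the perturbative regime}\label{sec:small}

The goal of this section is to prove Proposition~\ref{prop:small}. For $r\ge1$ and $\epsilon>0$, set
\[
\Omega(r,\epsilon)=\Big\{z:\ |z_1|\ge r/\epsilon,\quad|z_i|\le|z_1|\big(\epsilon|z_1|/r\big)^{i-1}\ \text{for all }i\ge2\Big\}.
\]
Until the end of Section~\ref{sec:zero}, the constants are absolute.

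\begin{proposition}\label{prop:zero}
There exists $\epsilon_0\in(0,1)$ with the following property. If $\epsilon\le\epsilon_0$, $(\alpha,\beta)$ fits in $r$, and $z,w\in\Omega(r,\epsilon)$, then
\[
s_{\alpha,\beta}(z,w)=\frac{z_1^{|\alpha|}w_1^{|\beta|}}{H_\alpha H_\beta}\,e^{W(z,w)},\qquad|W(z,w)|\le C\epsilon(|\alpha|+|\beta|).
\]
Moreover, $W$ is holomorphic along holomorphic families of such $(z,w)$.
\end{proposition}

We will triangularize the matrix \eqref{eq:det} while keeping track of the ratios of consecutive entries in each row. These ratios extend holomorphically in the row and column indices. Each of the $2r$ elimination steps costs only a bounded amount of radius of convergence.

\subsection{One elimination step}

Let $R=100r$. Consider power series $G(s,l)=\sum_mG_m(l)s^m$ whose coefficients are bounded holomorphic functions on the disc $|l|<R$, and put
\[
\|G\|_\rho=\sum_m\|G_m\|_\infty\,\rho^m .
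\]
This norm is submultiplicative, and it is increasing and convex in $\rho$. Given such a series $B$ and a number $z_1$ with $|z_1|\ge r/\epsilon$, set
\begin{equation}\label{eq:y}
y(s,l)=\frac{l-s}{z_1}\,e^{B(s,l)} .
\end{equation}
We define $G$, using the series of the logarithm at $1$, in one of two ways:
\begin{enumerate}
\item[(a)] $e^{G(s,l)}=z_1\dfrac{y(s,l)-y(s,l_0)}{l-l_0}$, for some $0\le l_0<2r$;
\item[(b)] $e^{G(s,l)}=1-v(s)\,y(s,l)$, for some series $v$ with $\|v\|_{3R/4}\le1$.
\end{enumerate}
In both cases, we put $B^+(s,l)=B(s,l)+G(s+1,l)-G(s,l)$.

\begin{lemma}\label{lem:step}
Let $\rho\ge0$, with $\rho+20\le R$ in case (a) and $\rho+20\le R/2$ in case (b). If $\epsilon$ is small enough and $b:=\|B\|_{\rho+20}\le1/20$, then $G$ is well defined and
\[
\|G\|_{\rho+1}\le C(b+\epsilon),\qquad\|B^+\|_\rho\le b+\frac{C(b+\epsilon)}R .
\]
\end{lemma}
\begin{proof}
Write $\cB(x)=\|B\|_x$. In case (a), $e^G-1$ is the divided difference at $(l,l_0)$ of $(l-s)(e^B-1)$. By the maximum principle, this divided difference is an operator of norm at most $4/R$ on bounded holomorphic functions of $l$. Hence the series $x\mapsto\|G\|_x$ is dominated, coefficient by coefficient, by $\Psi=-\log(1-\psi)$, where
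\[
\psi(x)=\frac{4(R+x)}R\big(e^{\cB(x)}-1\big)\ \text{ in case (a)},\qquad\psi(x)=\|v\|_x\,\frac{R+x}{|z_1|}\,e^{\cB(x)}\ \text{ in case (b)}.
\]
In case (b), convexity gives $\partial_x\|v\|_x\le4/R$ for $x\le R/2$, and we have $1/|z_1|\le100\epsilon/R$. So in both cases, at the point $x=\rho+1$,
\[
\psi\le\min\big(\tfrac12,\,C(b+\epsilon)\big),\qquad\psi'\le9\cB'+C(b+\epsilon)/R .
\]
This proves the bound on $G$. Next,
\begin{align*}
\|G(\cdot+1,\cdot)-G\|_\rho&\le\sum_m\|G_m\|_\infty\big((\rho+1)^m-\rho^m\big)\\
&\le\Psi'(\rho+1)\le18\,\cB'(\rho+1)+C(b+\epsilon)/R .
\end{align*}
By convexity, $\cB(\rho)+18\,\cB'(\rho+1)\le\cB(\rho+19)\le b$, and the bound on $B^+$ follows.
\end{proof}

\subsection{A zero-free region for rational Schur functions}\label{sec:zero}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
\textbf{Initial ratios.} For $1\le j\le2r$ and $|x|<4R-j$, define recursively
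\[
y_j(x)=\frac x{z_1+\sum_{i=2}^jz_i\,y_{j-1}(x-1)\,y_{j-2}(x-2)\cdots y_{j-i+1}(x-i+1)} .
\]
By induction, $|y_j|\le8R/|z_1|$. Indeed, this bound for smaller indices shows that the sum in the denominator has modulus at most $|z_1|\sum_{i\ge2}(800\epsilon)^{i-1}\le C\epsilon|z_1|\le|z_1|/2$.

We claim that $h_{m-1}(z)=y_j(m)h_m(z)$ for all integers $m\le j$ in the domain of $y_j$. For $m\le0$, both sides vanish. For $1\le m\le j$, Newton's identity reads $mh_m=\sum_{i=1}^jz_ih_{m-i}$. By induction on $j$, its right-hand side is $h_{m-1}$ times the denominator of $y_j(m)$, which proves the claim.

Taking $j=2r$, we obtain a holomorphic function $u$ on $|x|<3R$ such that $|u|\le C\epsilon$ and
\begin{equation}\label{eq:hratio}
h_{m-1}(z)=\frac m{z_1}\,e^{u(m)}\,h_m(z)\qquad\text{for all integers }|m|\le2r .
\end{equation}
In particular, $h_m(z)\ne0$ for $0\le m\le2r$.

For $0\le j,l<2r$, put $f_j(l)=h_{l-j}(z)$. Then
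\begin{equation}\label{eq:family}
f_{j+1}(l)=y(j,l)f_j(l),
\end{equation}
where $y$ is given by \eqref{eq:y} with $B(s,l)=u(l-s)$. Cauchy's estimates give $\|B\|_R\le C\epsilon$. Define $\tilde f_j(l)=h_{l-j}(w)$, $\tilde y$ and $\tilde B$ in the same way from $w$. Observe that if $f_j(l)$ is multiplied by $e^{G(j,l)}$ and by any function of $l$ alone, then \eqref{eq:family} remains true with $B$ replaced by $B^+$.

\smallskip
\textbf{Elimination.} With $m=2r$, the matrix \eqref{eq:det} has the rows
\[
\big(\tilde f_0(l),\dots,\tilde f_{m-1}(l)\big),\ \ l=\beta_i+r-i,\qquad\text{and}\qquad\big(f_{m-1}(l),\dots,f_0(l)\big),\ \ l=\alpha_i+r-i .
\]
Choose a row of the first kind, with parameter $l_0$. For $j=m-2,\dots,0$ in this order, subtract $\tilde y(j,l_0)$ times column $j$ from column $j+1$. The chosen row becomes $(\tilde f_0(l_0),0,\dots,0)$. After deleting it and column $0$, we are left with a matrix of the same form, of size $m-1$, with entries
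\begin{align*}
\tilde f^+_j(l)&=\big(\tilde y(j,l)-\tilde y(j,l_0)\big)\tilde f_j(l),\\
f_j^+(l)&=\big(1-v(j)\,y(j,l)\big)f_j(l),\qquad\text{where }v(s)=\tilde y(m-2-s,l_0).
\end{align*}
Thus $\tilde B$ undergoes a step of type (a), with $w_1$ in place of $z_1$, and $B$ undergoes a step of type (b). Repeat this until the $r$ rows of the first kind have been removed. Then eliminate the rows of the second kind in any order, by the same procedure read from right to left. These last steps are of type (a) for $B$.

We check that Lemma~\ref{lem:step} applies throughout. The evolution of $\tilde B$ does not involve $B$. Start at radius $R$ and decrease the radius by $20$ at each step. The norm is initially at most $C\epsilon$, and the recursion $b\mapsto b+C(b+\epsilon)/R$ is iterated at most $2r\le R$ times. So $\|\tilde B\|_{80r}\le C\epsilon$ at all times, and this is less than $1/20$ if $\epsilon_0$ is small. It follows that
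\[
\|v\|_{3R/4}\le\|\tilde y\|_{77r}\le C\epsilon\le1 .
\]
The same argument now applies to $B$, starting at radius $R/2$. It gives $\|B\|_{10r}\le C\epsilon$ and $\|G\|_{10r}\le C\epsilon$ at each of the $2r-1$ steps. Since $10r>2r$, all the evaluations at integers made above are legitimate.

\smallskip
\textbf{Adding a box.} Each pivot is a product of some $h_l\ne0$, of exponentials, and of factors $(l-l_0)/z_1$ or $(l-l_0)/w_1$ with $l\ne l_0$. So no pivot vanishes. Choose a row of $\alpha$, with parameter $l$, and eliminate it last. If $l_i$ are the parameters of the other rows of $\alpha$, we find
\[
s_{\alpha,\beta}(z,w)=\varkappa\,h_l(z)\,e^{\Phi(l)}\prod_i(l-l_i),\qquad\Phi=\sum_{\text{steps}}G(0,\cdot),
\]
where neither the constant $\varkappa\ne0$ nor the function $\Phi$ depends on $l$. Since $|\Phi|\le C\epsilon r$ on the disc of radius $R$, Cauchy's estimate gives $|\Phi(l+1)-\Phi(l)|\le C\epsilon$. Suppose that adding a box to this row gives a partition $\alpha^+$ such that $(\alpha^+,\beta)$ fits in $r$. By \eqref{eq:hratio},
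\[
\frac{s_{\alpha^+,\beta}}{s_{\alpha,\beta}}=\frac{z_1}{l+1}\prod_i\frac{l+1-l_i}{l-l_i}\;e^{O(\epsilon)}=z_1\frac{H_\alpha}{H_{\alpha^+}}\,e^{O(\epsilon)} .
\]
The last equality is Frobenius' formula $1/H_\alpha=\prod_{i<j}(l_i-l_j)/\prod_il_i!$, taken over all $r$ rows. As $s_{\alpha,\beta}(z,w)=s_{\beta,\alpha}(w,z)$, the same holds when a box is added to $\beta$.

Build $(\alpha,\beta)$ box by box from $s_{\emptyset,\emptyset}=1$, and let $W$ be the sum of the principal logarithms of the factors $e^{O(\epsilon)}$. These factors are rational functions of $(z,w)$ with values close to $1$, so $W$ is holomorphic.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

If $0<|z_1|\le k$ and $|z_i|\le k$ for all $i$, then
\begin{equation}\label{eq:inOmega}
z\in\Omega\big(r,\,rk/|z_1|^2\big).
\end{equation}
Applying Proposition~\ref{prop:zero} at $z=w=p(I_0)$ proves (1).

For (3), let $u=\sqrt{rk/\epsilon_0}$, which is at most $k$. If $|p_1(I)|\ge u$, then \eqref{eq:inOmega} and Proposition~\ref{prop:zero} give $|s_{\alpha,\beta}(I)|\le(C|p_1(I)|)^N/(H_\alpha H_\beta)$. Otherwise, regard $s_{\alpha,\beta}$ as a polynomial in $(z_1,w_1)$ with the other variables frozen. The maximum principle reduces us to $|z_1|=|w_1|=u$, and gives the bound $(Cu)^N/(H_\alpha H_\beta)$. Dividing by $d(J)$ proves (3).

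We turn to (2). Let $c_1\in(0,1)$ be a small constant. If $\gamma\ge c_1$, it suffices to apply Proposition~\ref{prop:zero} at $p(I)$ and at $p(I_0)$, using \eqref{eq:inOmega}. Suppose now that $\gamma<c_1$. Rotating $I$ by $v$ multiplies both sides of (2) by $\omega^{v(|\alpha|-|\beta|)}$, so we may assume $|\arg p_1(I)|\le\pi/n$. If $\gamma=0$, then $p(I)=p(I_0)$ by Lemma~\ref{lem:geometry} and there is nothing to prove. Otherwise, for complex $x$ with $|x|\le2c_1/\gamma$, set
\[
z(x)=p(I_0)+x\big(p(I)-p(I_0)\big),\qquad w(x)=p(I_0)+x\big(\overline{p(I)}-p(I_0)\big),
\]
and recall that $p(I_0)$ is real. By Lemma~\ref{lem:geometry}, if $c_1$ is small enough, then $|z_1(x)|\ge d_1/2$ and $|z_i(x)|\le2ik$ for all $i$, and likewise for $w(x)$. Hence $z(x)$ and $w(x)$ belong to $\Omega(r,Cr/n)$. The function $x\mapsto W(z(x),w(x))$ is therefore holomorphic and bounded by $CNr/n$ on this disc. By the Schwarz lemma, its values at $0$ and $1$ differ by at most $C\gamma Nr/n$. This proves (2). \qed

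\section{Estimates in the non-perturbative regime}\label{sec:large}

The goal of this section is to prove Theorem~\ref{thm:char}(1). Fix $I$ with $\gamma=\gamma(I)>0$, and let $X_t$ have law $Q_I^t(I_0,\cdot)$. We first use Proposition~\ref{prop:small} to show that $X_t$ is equidistributed on the circle with overwhelming probability. We then feed this information into the identity $\lambda(I,J)^t=\E\lambda(X_t,J)$.

\subsection{Concentration of the power sums}

For an integer $r\ge1$, define
\[
\Theta_r(K)=\max\Big(1,\ \sup_{m\ge1}\big(\epsilon_0|p_m(K)|/r\big)^{1/m}\Big).
\]

\begin{lemma}\label{lem:cauchy}
For all $J$, $K$ and $r$, we have $|S_J(K)|\le(C\Theta_r(K))^{\|J\|}e^{Cr^2}$.
\end{lemma}
\begin{proof}
With $\rho=1/(2\Theta_r(K))$, the Cauchy identity gives
\[
\sum_\kappa|s_\kappa(p(K))|^2\rho^{2|\kappa|}=\exp\Big(\sum_m\frac{|p_m(K)|^2\rho^{2m}}m\Big)\le e^{Cr^2}.
\]
So $|s_\kappa(p(K))|\le(2\Theta_r(K))^{|\kappa|}e^{Cr^2}$ for every partition $\kappa$. By \eqref{eq:rot}, we may assume $J=J(\alpha,\beta)\in\cJ$. Expanding the skew Schur functions in \eqref{eq:koike} writes $S_J(K)$ as a sum of at most $C^{\|J\|}$ terms $\pm s_\kappa(p(K))\overline{s_\sigma(p(K))}$, counted with multiplicity. Each of them has $|\kappa|+|\sigma|\le\|J\|$.
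\end{proof}

\begin{proposition}\label{prop:concentration}
Let $1\le r\le cn$ and $\Lambda=\log(n/r)$. If $t\ge\max(3,\Lambda/\gamma)$, then
\[
\E\big[\Theta_r(X_t)^{2r^2}\big]\le C^{r^2}.
\]
\end{proposition}
\begin{proof}
Taking $c$ small ensures that $\Lambda$ is large and that $r\Lambda/n=\Lambda e^{-\Lambda}$ is small.

\smallskip
\textbf{Moments of Schur functions.} Let $(\alpha,\beta)$ fit in $\lfloor r\Lambda\rfloor$, and put $N=|\alpha|+|\beta|$ and $J=J(\alpha,\beta)$. If $e^{2\gamma}r\Lambda^2\le n$, Proposition~\ref{prop:small}(2) gives $|\lambda(I,J)|\le e^{-N\gamma(1-C/\Lambda)}$. Otherwise, Proposition~\ref{prop:small}(3) gives $|\lambda(I,J)|\le(C\Lambda e^{-\Lambda/2})^N\le e^{-N\Lambda/3}$. In both cases $|\lambda(I,J)|^t\le(Cr/n)^N$. By Proposition~\ref{prop:small}(1),
\[
|\E s_{\alpha,\beta}(X_t)|\le\frac{(Cr)^N}{H_\alpha H_\beta}\le\frac{(Cr)^{|\alpha|}}{\sqrt{|\alpha|!}}\cdot\frac{(Cr)^{|\beta|}}{\sqrt{|\beta|!}}\le e^{C^2r^2}.
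\]
Now let $\kappa$ have at most $r\Lambda$ rows and columns. Expanding $|s_\kappa|^2$ by \eqref{eq:inverse}, we obtain
\begin{equation}\label{eq:second}
\E|s_\kappa(p(X_t))|^2\le C^{|\kappa|+r^2}.
\end{equation}

\smallskip
\textbf{A large power sum forces a large Schur function.} Suppose that $\Theta=\Theta_r(K)\ge e$. As $|p_m(K)|\le k$, the supremum defining $\Theta$ is attained. Let $m=m(K)$ be the least maximizer. Then $e^m\le n/r$, that is, $m\le\Lambda$.

Consider $z=(p_{mi}(K))_{i\ge1}$. By maximality,
\[
\epsilon_0|z_i|/r\le\Theta^{mi}=(\epsilon_0|z_1|/r)^i\qquad\text{for all }i,
\]
so $z\in\Omega(r,\epsilon_0)$. Let $\sigma$ be the $r\times r$ square, for which $H_\sigma\le(2r)^{r^2}$. Proposition~\ref{prop:zero}, applied to the pair $(\sigma,\emptyset)$, gives
\[
|s_\sigma(z)|\ge C^{-r^2}\Theta^{mr^2}.
\]
On the other hand, $s_\sigma(z)=\sum_\kappa a_\kappa s_\kappa(p(K))$, where $\sum_\kappa a_\kappa s_\kappa$ is the Schur expansion of the symmetric function $s_\sigma(x_1^m,x_2^m,\dots)$. This function is homogeneous of degree $mr^2$ and has degree at most $mr$ in each variable. It is also invariant, up to sign, under the involution which transposes Schur functions, because $\sigma=\sigma^t$. So only partitions $\kappa$ of size $mr^2$, with at most $mr$ rows and columns, occur.

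Substituting $x_a\mapsto x_a^m$ multiplies the squared Hall norm of a product of $j$ power sums by $m^j$, and preserves the orthogonality of these products. Hence $\sum_\kappa a_\kappa^2\le m^{r^2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:detect}
\Theta^{2mr^2}\le C^{mr^2}\sum_\kappa|s_\kappa(p(K))|^2 ,
\end{equation}
where the sum is over the at most $2^{mr^2}$ partitions just described.

\smallskip
\textbf{Conclusion.} Write $\Theta=\Theta_r(X_t)$. By \eqref{eq:second} and \eqref{eq:detect}, there is a constant $C_1$ such that, for all $m$,
\[
\E\big[\Theta^{2mr^2};\ \Theta\ge e,\ m(X_t)=m\big]\le C_1^{mr^2}.
\]
With $A^2=\max(e^2,2C_1)$, it follows that
\[
\E\big[\Theta^{2r^2}\big]\le A^{2r^2}+\sum_{m\ge1}A^{-2(m-1)r^2}C_1^{mr^2}\le2A^{2r^2}.\qedhere
\]
\end{proof}

\subsection{A bound of the right order}

\begin{lemma}\label{lem:energy}
There exists $c_2>0$ such that $\mu(I_0)\le e^{-c_2n^2}$. For all $A\ge1$ and $\epsilon>0$, there exists $\delta>0$ such that, for $n$ large and $r\le2\delta n$, the inequality $\Theta_r(K)\le A$ implies $\mu(K)\ge e^{-\epsilon n^2}$.
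\end{lemma}
\begin{proof}
With $x=\xi(K)$, we have $\log\mu(K)=\sum_{a\ne b}\log|x_a-x_b|-k\log n$. For $0<\rho<1$,
\begin{gather*}
\sum_{a\ne b}\log|x_a-\rho x_b|=-\sum_{m\ge1}\frac{\rho^m|p_m(K)|^2}m-k\log(1-\rho),\\
|x_a-\rho x_b|^2=\rho|x_a-x_b|^2+(1-\rho)^2 .
\end{gather*}
Thus $\log\mu(I_0)\le-\rho d_1^2+\frac{k^2}2\log\frac1\rho-k\log(1-\rho)$. Fixing $\rho$ close enough to $1$ proves the first claim.

Sites at circular distance $j$ satisfy $|x_a-x_b|\ge4j/n$. So, for each $a$,
\[
\sum_{b\ne a}\log\frac{|x_a-\rho x_b|}{|x_a-x_b|}\le\sum_{j\ge1}\log\Big(1+\frac{(1-\rho)^2n^2}{16j^2}\Big)\le(1-\rho)n .
\]
If $\Theta_r(K)\le A$ and $r\le2\delta n$, we deduce that
\[
\frac{\log\mu(K)}{n^2}\ge-\sum_{m\ge1}\rho^m\min\Big(1,\frac{2\delta A^m}{\epsilon_0}\Big)^2-(1-\rho)-\frac{\log n}n .
\]
Choose first $\rho$ close to $1$, and then $\delta$ small.
\end{proof}

\begin{proposition}\label{prop:order}
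For all $I,J\in B_{k,n}$,
\[
|\lambda(I,J)|\le\exp\big(-cn^2\hg(I)\hg(J)\big)\le\exp\big(-c'\hg(I)\|J\|\big).
\]
\end{proposition}
\begin{proof}
We may assume that $\gamma(I)$ and $\gamma(J)$ are positive. By Proposition~\ref{prop:concentration} and Markov's inequality, there exists $A=A(\eta)$ such that $\P(\Theta_r(X_t)>A)\le e^{-r^2}$ whenever that proposition applies. Take $\delta$ from Lemma~\ref{lem:energy} for this $A$ and for $\epsilon=c_2/4$. Decrease it if necessary, so that Proposition~\ref{prop:concentration} applies to $r=\lceil\delta n\rceil$.

Let $t=\lceil C/\hg(I)\rceil$ and $t'=\lceil C/\hg(J)\rceil$, with $C=\max(3,\log(1/\delta))$. Let $Y_{t'}$ have law $Q_J^{t'}(I_0,\cdot)$ and be independent of $X_t$. With probability at least $1-2e^{-\delta^2n^2}$, both $\mu(X_t)$ and $\mu(Y_{t'})$ are at least $e^{-c_2n^2/4}$. On this event, \eqref{eq:unitary} gives $|\lambda(X_t,Y_{t'})|\le e^{-c_2n^2/4}$.

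By \eqref{eq:hatnu} and the symmetry of $\lambda$, we have $\lambda(I,J)^t=\E\lambda(X_t,J)$ and $\lambda(K,J)^{t'}=\E\lambda(K,Y_{t'})$ for every $K$. Jensen's inequality then yields
\[
|\lambda(I,J)|^{tt'}\le\E|\lambda(X_t,J)|^{t'}\le\E|\lambda(X_t,Y_{t'})|\le2e^{-\delta^2n^2}+e^{-c_2n^2/4}.
\]
This proves the first inequality. The second follows from Lemma~\ref{lem:geometry}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}(1)}

Let $N=\|J\|\ge1$ and $r=\lceil\sqrt N\rceil$, so that $N\le r^2\le4N$. We claim that
\begin{equation}\label{eq:sharp}
d(J)\,|\lambda(I,J)|^t\le C_2^N\qquad\text{for}\quad t=3+\Big\lceil\frac{\log(n/\sqrt N)}\gamma\Big\rceil,
\end{equation}
with a constant $C_2\ge1$. If $r\le cn$, the left-hand side equals $|\E S_J(X_t)|$. By Lemma~\ref{lem:cauchy} and Proposition~\ref{prop:concentration}, this is at most $C^N\E[\Theta_r(X_t)^{2r^2}]\le C_2^N$. If $r>cn$, then $\Theta_r(I_0)\le C$, and Lemma~\ref{lem:cauchy} gives $d(J)=S_J(I_0)\le C_2^N$. This proves \eqref{eq:sharp}.

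By Proposition~\ref{prop:order}, $|\lambda(I,J)|^{C/\hg}\le(eC_2)^{-N}$ for $C$ large enough. Multiplying this inequality by \eqref{eq:sharp} gives
\[
d(J)\,|\lambda(I,J)|^{t+C/\hg}\le e^{-N}.
\]
Since $1/\hg\le1+1/\gamma$ and $|\lambda(I,J)|\le1$, the theorem follows. \qed

\end{document}
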